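\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mir}[1]{{!#1}}

\title{\large\bf A GAUSS SUM, A SATELLITE AND\\[2mm]
DETERMINANTS OF ACHIRAL KNOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stoimenow proved that the determinants of achiral knots are the odd sums
of two squares, and that each such number is attained by an alternating
achiral knot, by a prime one and, if the squares are coprime, by a
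rational one. We give a short proof of all these statements, which uses
neither the Kauffman bracket nor prime tangles. The restriction on the
determinant comes from one Gauss sum. The prime examples come from one
satellite operation, which preserves both the determinant and achirality.
\end{abstract}

\tableofcontents

\section{Introduction}

A knot $K$ is a tame circle in $S^3$, considered up to isotopy. A
reflection of $S^3$ turns it into its \emph{mirror image} $\mir K$, and a
basic question about $K$ is whether this gives a different knot. If it
does not, that is, if some orientation-reversing homeomorphism of $S^3$
maps $K$ onto itself, then $K$ is called \emph{achiral}. We allow this
homeomorphism to preserve or to reverse the direction of $K$.

One of the oldest obstructions to achirality lies in the
\emph{determinant} $\det(K)=|\Delta_K(-1)|$, where $\Delta_K$ is the
Alexander polynomial. Hartley and Kawauchi \cite{HK} noticed that, by
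work of Goeritz \cite{Go} on quadratic forms, the determinant of an
achiral knot is a sum of two squares. Stoimenow \cite[theorem 4.1]{St}
proved the converse for odd numbers, together with refinements for
alternating, prime and rational knots. The purpose of this paper is to
give a simpler proof of his theorem (theorem \ref{main} below), including
both directions and all three refinements.

The proof in \cite{St} quotes the necessity. For the sufficiency it
computes determinants with Krebes's calculus \cite{Kr}, which is derived
from the Kauffman bracket. To reach prime knots, it inserts a special
tangle into the diagrams, and relies on Bleiler \cite{Bl} and Flapan
\cite{Fl} to see that the resulting tangles are prime, that they close up
to a prime knot, and that the Alexander polynomial is unchanged.

Parts of the theorem have been revisited since. Friedl, Miller and Powell
\cite{FMP} used the linking form to show that, for an achiral knot and a
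prime $p\equiv3\bmod4$, the $p$-part of the homology of the double
branched cover is zero or non-cyclic. Boyle and Issa \cite{BI} reproved
the necessity for strongly negative achiral knots. The existence
statement, without the refinements, can be read off from a realization
theorem of Boyle and Chen \cite{BC} for Conway polynomials.
Stanggassinger \cite{Sg} found which determinants occur in braid index at
most three. We know of no other proof of the complete statement.

In \S\ref{nec} we derive the necessity in a few lines from the linking
form. The evaluation of the Gauss sum used there is classical; compare
\cite[appendix 4]{MH}.

In \S\ref{rat} we treat rational and alternating knots. The examples are
in substance those of \cite{St}, but in the standard pillowcase model
their symmetry and their determinant can be seen directly.

The main simplification is in \S\ref{pri}. Instead of modifying diagrams,
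we apply one fixed satellite operation, which turns any achiral knot with
$\Delta\ne1$ into a prime achiral knot of the same determinant. The
ingredients of this step have precedents. Replacing prime tangles by
satellites is the idea of Livingston's proof \cite{Lv} of the
Kirby--Lickorish theorem that every knot is concordant to a prime knot.
Our primeness argument is a special case of his, which goes back to
Schubert \cite{Sch}, and we give it in full. Symmetries of satellites
were studied by Hartley \cite{Ha}; for prime achiral satellites see also
\cite{PS}. Our pattern is the first of a family that Kim and Wu
\cite[\S4]{KW} used to build fibered achiral knots, and its
parametrization is of the kind considered in \cite{BDFK}. What we add is
the observation that this one pattern settles the prime case for all
determinants at once.

Some consequences are noted in \S\ref{con}. The proofs use only textbook
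results, which are stated where they are needed.

\section{Detecting chirality with the linking form\label{nec}}

Let $D_K$ be the double cover of $S^3$ branched over $K$. The group
$H_1(D_K)$ is finite, of odd order $\det(K)$
\cite[corollary 9.2]{Li}. By Poincar\'e duality it carries the
\emph{linking form}
\[
\lambda\colon H_1(D_K)\times H_1(D_K)\to\Q/\Z\,,
\]
which is bilinear, symmetric and non-singular, and which changes sign
when the orientation of $D_K$ is reversed (see \cite[\S2]{FMP}).

\begin{lemma}\label{gauss}
Let $G$ be a finite abelian group of odd order with a non-singular
symmetric bilinear form $\lambda\colon G\times G\to\Q/\Z$. If $G$ has an
automorphism $f$ with $\lambda(fx,fy)=-\lambda(x,y)$ for all $x,y$, then
$|G|\equiv1\bmod4$.
\end{lemma}

\begin{proof}
Put $e(s)=e^{2\pi is}$ and $\gamma=\sum_{x\in G}e(\lambda(x,x))$.
Substituting $fy$ for $x$ gives $\gamma=\sum_{y}e(-\lambda(y,y))$.
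Multiplying the two expressions,
\[
\gamma^2=\sum_{x,y}e\bigl(\lambda(x+y,x-y)\bigr)
=\sum_{u,v}e\bigl(\lambda(u,v)\bigr)=|G|\,.
\]
Here $(x,y)\mapsto(x+y,x-y)$ is bijective because $|G|$ is odd, and the
sum over $v$ vanishes for $u\ne0$ because $\lambda$ is non-singular.

The non-zero elements of $G$ come in pairs $\pm x$, which contribute
equally to $\gamma$. So $\gamma=1+2\eta$ with $\eta$ a sum of roots of
unity. Then the rational number $(|G|-1)/4=\eta^2+\eta$ is an algebraic
integer, and hence an integer.
\end{proof}

Recall the theorem of Fermat and Euler: a natural number is a sum of two
squares (zero allowed) exactly when each prime $p\equiv3\bmod4$ has even
exponent in it \cite[theorem 366]{HW}.

\begin{proposition}[Goeritz]\label{goeritz}
If $K$ is achiral, then $\det(K)$ is a sum of two squares.
\end{proposition}

\begin{proof}
An orientation-reversing homeomorphism of $(S^3,K)$ lifts to one of
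$D_K$. The lift induces an automorphism $f$ of $H_1(D_K)$ that takes
$\lambda$ to $-\lambda$. Let $G$ be the Sylow $p$-subgroup, of order
$p^k$. It is preserved by $f$, and $\lambda$ is non-singular on $G$,
since different Sylow subgroups are orthogonal. Lemma \ref{gauss} gives
$p^k\equiv1\bmod4$. Thus $k$ is even if $p\equiv3\bmod4$.
\end{proof}

\section{Achiral knots of given determinant\label{real}}

\subsection{Rational and alternating knots\label{rat}}

A knot is \emph{rational} (or $2$-bridge) if some sphere cuts it into two
trivial $2$-string tangles. It is \emph{prime} if it is non-trivial and
not a connected sum of two non-trivial knots. Thus the unknot counts as
rational and alternating, but not as prime. The result to be proved is
the following.

\begin{theorem}[Stoimenow]\label{main}
Let $n$ be an odd natural number. An achiral knot of determinant $n$
exists if and only if $n=a^2+b^2$ for some integers $a,b$. In this case
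there is
\begin{enumerate}
\item[1)] a rational achiral knot of determinant $n$, provided that
$\gcd(a,b)=1$,
\item[2)] an alternating achiral knot of determinant $n$, and
\item[3)] a prime achiral knot of determinant $n$.
\end{enumerate}
\end{theorem}

The `only if' part is proposition \ref{goeritz}. We prove 1), 2) and 3)
in this order, each from the one before.

Let us recall the usual description of rational tangles (see
\cite[chapter 12]{BZ}). The torus $\C/\Z[i]$ double covers the sphere
$Q=(\C/\Z[i])/\pm1$, the \emph{pillowcase}, with branching over four
\emph{corners}, the images of $\frac12\Z[i]$. Let $v=a+bi$ with
$\gcd(a,b)=1$. The lines of direction $v$ through the points of
$\frac12\Z[i]$ project to two disjoint arcs in $Q$, which join each
corner $c$ to $c+v/2$. Pushing their interiors into a ball bounded by $Q$
gives a trivial tangle $t_v$. The double cover of the ball branched over
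$t_v$ is a solid torus, whose meridian is the class
$v\in\Z[i]=H_1(\C/\Z[i])$.

\begin{proof}[Proof of theorem \ref{main}, part 1)]
View $S^3$ as the union of two cones over $Q$, and place $t_v$ in one of
them. Let $\tau$ act on $Q$ as multiplication by $i$ and exchange the two
cones. Then $\tau$ is an involution, as $i^2=-1$ acts trivially on $Q$.
It reverses the orientation of $S^3$, as it preserves that of $Q$ and
swaps its sides. The link
\[
R=t_v\cup\tau(t_v)
\]
is invariant under $\tau$, and $\tau(t_v)$ is the tangle $t_{iv}$ in the
other cone. Since $a+b$ is odd, $v\not\equiv iv\bmod2$. So the two
tangles pair the corners differently, and $R$ is a knot. It is rational
and achiral by construction. Finally, $D_R$ consists of two solid tori
with meridians $v$ and $iv$, whence
\[
\det(R)=\bigl|\,\Z[i]/(\Z v+\Z iv)\,\bigr|
=\det\begin{pmatrix}a&-b\\ b&a\end{pmatrix}=a^2+b^2\,.\qedhere
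\]
\end{proof}

Rational knots are alternating and invertible \cite[chapter 12]{BZ}.
Connected sums of alternating knots are alternating, and the determinant
is multiplicative under connected sum. The torus knots $T(p,q)$ are
invertible, and for odd $g\ge1$ the knot $T(2,g)$ is alternating, of
determinant $g$.

\begin{proof}[Proof of theorem \ref{main}, part 2)]
The number $g=\gcd(a,b)$ is odd. Part 1), applied to $a/g$ and $b/g$,
gives a rational achiral knot $R$ of determinant $n/g^2$. Then
\begin{equation}\label{sum}
K=R\ \#\ T(2,g)\ \#\ \mir{T(2,g)}
\end{equation}
is alternating and has determinant $n$. The summands are invertible, so
their orientations do not matter. Mirroring fixes the first one and
exchanges the other two, so $K$ is achiral.
\end{proof}

\subsection{Prime knots\label{pri}}

Let $V=\{(w,z)\in\C^2:|w|=1,\ |z|\le2\}$. We regard this solid torus as a
subset of $\C\times\R=\R^3\subset S^3$ by means of
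$(w,z)\mapsto\bigl((3+\operatorname{Re}z)\,w,\ \operatorname{Im}z\bigr)$.
Our pattern is the curve $P\subset V$ given by
\begin{equation}\label{pattern}
\theta\ \longmapsto\
\bigl(e^{3i\theta},\ \sin2\theta+i\sin\theta\bigr)\,,
\qquad\theta\in\R/2\pi\Z\,.
\end{equation}
The second coordinate traces a figure eight. Its only double point is at
$\theta=0,\pi$, where the first coordinates differ, so $P$ is embedded.
(It is the closed $3$-braid $\sigma_1\sigma_2^{-1}$, but we will not need
this.) Three properties can be read off from \eqref{pattern}.
\begin{enumerate}
\item[(a)] $P$ has winding number $3$ in $V$. In particular it lies in no
ball in $V$, and meets every meridian disc at least three times.
\item[(b)] $P$ is unknotted in $S^3$, because its height $\sin\theta$ has
only one maximum and one minimum.
\item[(c)] $P$ is invariant under the two orientation-reversing maps
\[
\rho_+(w,z)=(-w,\bar z)\qquad\text{and}\qquad\rho_-(w,z)=(\bar w,-z)
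\]
of $V$. They correspond to $\theta\mapsto\theta+\pi$ and
$\theta\mapsto-\theta$.
\end{enumerate}

\begin{definition}
Let $K$ be an oriented knot. An orientation-preserving embedding
$\varphi\colon V\to S^3$ is \emph{adapted} to $K$ if it maps the oriented
core $S^1\times\{0\}$ onto $K$, and maps the circles $S^1\times\{z\}$,
$z\ne0$, to curves of linking number $0$ with $K$. Such a $\varphi$
exists and is unique up to ambient isotopy. The \emph{satellite} $P(K)$
is the knot $\varphi(P)$.
\end{definition}

We use the following standard facts. Seifert's formula says that a
satellite with companion $K$ and pattern $P$ of winding number $m$ has
Alexander polynomial $\Delta_P(t)\,\Delta_K(t^m)$
\cite[theorem 6.15]{Li}. Solid tori and knot exteriors are irreducible,
that is, every sphere in them bounds a ball (Alexander's theorem). The
boundary of the exterior of a non-trivial knot is incompressible
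\cite[chapter 11]{Li}. The unknot has no non-trivial connected summand,
since the genus is additive \cite[theorem 2.4]{Li}.

\begin{proposition}\label{sat}
Let $K$ be an achiral knot with $\Delta_K\ne1$. Then $P(K)$ is a prime
achiral knot, and $\Delta_{P(K)}(t)=\Delta_K(t^3)$. In particular
$\det(P(K))=\det(K)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be adapted to $K$, and put $L=\varphi(P)$.

\emph{Determinant.} By (a), (b) and Seifert's formula,
$\Delta_L(t)=\Delta_K(t^3)$. Hence $\det(L)=\det(K)$, and both $K$ and
$L$ are non-trivial.

\emph{Achirality.} Let $h$ be an orientation-reversing homeomorphism of
$(S^3,K)$. Take $\rho=\rho_+$ if $h$ preserves the direction of $K$, and
$\rho=\rho_-$ otherwise. Then $h\varphi\rho$ is again adapted to $K$. So
$L$ is isotopic to $h\varphi\rho(P)$, which by (c) is $h(L)$, the mirror
image of $L$.

\emph{Primeness.} Let $N=\varphi(V)$, let $T=\partial N$, and let $X$ be
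the closure of $S^3\setminus N$. Consider a sphere $S$ meeting $L$
transversely in two points. We must show that $L$ meets one of the two
balls bounded by $S$ in an unknotted arc. After an isotopy of $S^3$
fixing $L$, we may assume that $S$ meets $T$ transversely in as few
circles as possible.

Suppose that $S\cap T\ne\varnothing$. At least two of the pieces into
which $T$ cuts $S$ are discs, so one such disc $E$ meets $L$ at most
once. By (a), $E$ is not a meridian disc of $N$, and since $K$ is
non-trivial, it is not a compressing disc for $T$ in $X$. Thus
$\partial E$ bounds a disc $E'\subset T$. The sphere $E\cup E'$ meets $L$
in an even number of points, and so in none. It bounds a ball $B$ in
whichever of $N$ and $X$ contains $E$, and by (a) this ball misses $L$.
Push $E$ across $B$ to just beyond $E'$, together with any other parts of
$S$ lying in $B$. This removes the circle $\partial E$ from $S\cap T$ and
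creates no new circle, contradicting minimality.

Hence $S$ lies in $N$ and bounds a ball $B'\subset N$. The ball
$\varphi^{-1}(B')$ meets $P$ in one arc, and so exhibits a connected
summand of $P\subset S^3$. By (b) this summand is trivial. Therefore the
arc $L\cap B'$ is unknotted in $B'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, part 3)]
If $n>1$, let $K$ be the knot \eqref{sum}. It has $\Delta_K\ne1$, since
$\det(K)=n$. If $n=1$, let $K=T(3,5)\ \#\ \mir{T(3,5)}$. This achiral
knot has $\det(K)=1$ and $\Delta_K\ne1$, since up to a unit
\[
\Delta_{T(3,5)}(t)=\frac{(t^{15}-1)(t-1)}{(t^3-1)(t^5-1)}\,.
\]
In both cases $P(K)$ is a prime achiral knot of determinant $n$, by
proposition \ref{sat}.
\end{proof}

\section{Some consequences and remarks\label{con}}

Since the satellite operation can be repeated, we obtain slightly more
than theorem \ref{main} states.

\begin{corollary}
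Every odd sum of two squares is the determinant of infinitely many prime
achiral knots.
\end{corollary}

\begin{proof}
Take $K$ as in the last proof, and apply proposition \ref{sat}
repeatedly. The knots $P(K),\ P(P(K)),\dots$ have the distinct Alexander
polynomials $\Delta_K(t^{3}),\ \Delta_K(t^{9}),\dots$
\end{proof}

\begin{remark}
The coprimality in part 1) is also necessary \cite[theorem 4.2]{St}, and
this too follows from the linking form. If $K$ is rational and achiral,
then $H_1(D_K)$ is cyclic of order $n$, so the map $f$ of \S\ref{nec} is
multiplication by some $q$ with $q^2\equiv-1\bmod n$ (compare
\cite{FMP}). Hence all prime factors of $n$ are $\equiv1\bmod4$, and such
an $n$ is a sum of two coprime squares.
\end{remark}

\begin{remark}
As in \cite{St}, parts 2) and 3) of theorem \ref{main} are in general
realized by different knots. Stoimenow conjectured that one knot can
serve for both unless $n\in\{1,9,49\}$ \cite[conjecture 4.2]{St}, and
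proved this for perfect squares; see \cite[remark 9]{Sg} for recent
computations. That is a separate problem, which our construction does not
address.
\end{remark}

\end{document}
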